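\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\RS}{\mathrm{RS}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\wind}{wind}
\numberwithin{equation}{section}

\begin{document}
\title[Shortest symmetric orbits and invariant surfaces of section]{Shortest symmetric orbits and\\ invariant global surfaces of section}
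\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a dynamically convex starshaped hypersurface in $\C^2$ which is preserved by complex conjugation, every shortest symmetric periodic orbit spans an invariant global disk-like surface of section. The area of this disk is at most twice the systole, and the Conley--Zehnder index of its boundary is 3 or 4. Both bounds are sharp. In particular, the question of Frauenfelder and Kang whether index 3 can always be achieved has a negative answer. The proof uses real holomorphic curves of arbitrary genus.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A global disk-like surface of section turns a flow on the three-sphere into a map of the disk. Hofer, Wysocki, and Zehnder \cite{HWZ98} found such a disk on every dynamically convex starshaped hypersurface in $\C^2$, and asked whether a shortest periodic orbit spans one. Frauenfelder and Kang \cite{FK} proved that if the hypersurface is preserved by complex conjugation, then some disk is preserved too. Their spanning orbit comes out of a stretching argument which does not identify it. Its Conley--Zehnder index is 3 or 4, and they asked whether 3 is always possible.

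Under the same hypotheses, we prove that \emph{every} symmetric orbit of least action among symmetric orbits spans an invariant disk with all the properties obtained in \cite{FK}. This disk has the least possible area, and that area is at most twice the systole. A family of examples shows that neither the factor 2 nor the index 4 can be improved. By \cite{LS}, the result applies to the planar restricted three body problem, which motivated \cite{FK}, for all mass ratios below the first critical value.

The closest earlier results are the following. Kim \cite{Kim22} gave necessary and sufficient conditions for a given symmetric orbit to span an invariant disk, in analogy with Hryniewicz \cite{Hry14}. Without symmetry, the least area of a disk-like section is the first ECH capacity \cite{HHR}, and Abbondandolo, Edtmair, and Kang \cite{AEK} showed that shortest orbits on uniformly convex hypersurfaces span disks. This does not settle the symmetric problem even in the convex case, because no shortest orbit need be symmetric \cite{KKK,Kim26}. Kim, Kim, and Kwon \cite{KKK} bounded the ratio of the symmetric systole to the systole by 2 for convex hypersurfaces. Their question about the dynamically convex case, recalled in \cite{Kim26}, is answered here in dimension four.

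The difficulty is that nothing is known beforehand about the knot type of a shortest symmetric orbit. We first show, by an induction which also runs over nonsymmetric orbits, that it spans a global surface of section of some genus. For convex hypersurfaces, results of this kind appear in \cite{Cl,RH}. Our induction uses the Thurston norm and Floer homology to force periodic orbits, an idea which Ni \cite{Ni} and Ghiggini and Spano \cite{GS} used for fixed points. We then make the surface into a real holomorphic curve. If its genus is positive, we show that the moduli space of real curves must break, and this contradicts minimality.

Making a spanning \emph{disk} holomorphic is a device of \cite{AEK,HSS}, and our decay condition is Hryniewicz's fastness \cite{Hry12}. To deal with the genus we use the Abel--Jacobi map, in the spirit of Donaldson and Smith \cite{DS}.

\section{Statement of the results}

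Let $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ and $\omega=d\lambda$ on $\C^2$, and let $\rho$ be complex conjugation. A starshaped hypersurface $M$ carries the contact form $\alpha=\lambda|_M$, with contact structure $\xi$, Reeb vector field $X$, and flow $\phi^t$. We identify $\C^2\setminus\{0\}$ with the symplectization $\R\times M$. Periodic orbits are simple unless stated otherwise, and $\A(\gamma)$ is the period of $\gamma$. A \textbf{Hopf orbit} is an unknotted periodic orbit with self-linking number $\slk=-1$. A \textbf{global surface of section} is a compact embedded surface bounded by periodic orbits, whose interior is transverse to $X$ and meets every other orbit in forward and backward time.

We call $M$ \textbf{real} if $\rho(M)=M$. Then $\rho^*\alpha=-\alpha$, and $\Lambda=M\cap\R^2$ is a Legendrian circle. A periodic orbit is \textbf{symmetric} if $\rho$ preserves it, or equivalently if it meets $\Lambda$. Every Reeb chord of $\Lambda$, followed by its mirror image, covers a symmetric orbit. We write $\sys(M)$ for the least action of a periodic orbit and $\sys_\rho(M)$ for the least action of a symmetric one.

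Winding numbers and the rotation number $\rot$ refer to a global trivialization of $\xi$. The asymptotic operator of a periodic orbit has two eigenvalues $\nu_j,\bar\nu_j$ of each winding number $j$, and eigenvalues of larger winding number are larger. For a symmetric orbit we label them so that $\nu_j$ has a $\rho$-invariant eigenfunction and $\bar\nu_j$ an antiinvariant one. By \cite[Section 3]{FK}, the Conley--Zehnder index of the orbit and the Robbin--Salamon index of its half-chord are
\begin{equation}\label{eq:indices}
\mu_\CZ=\max\{j\mid\nu_j<0\}+\max\{j\mid\bar\nu_j<0\}+1,\qquad
\mu_\RS=\max\{j\mid\nu_j<0\}+\tfrac12 .
\end{equation}
We use these formulas for degenerate orbits too, so both indices are lower semicontinuous. The condition $\mu_\CZ\ge3$ is equivalent to $\rot>1$, and $M$ is \textbf{dynamically convex} if it holds for all periodic orbits.

\begin{Thm}\label{thm:main}
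Let $M\subset\C^2$ be a real, dynamically convex, starshaped hypersurface. Then every symmetric periodic orbit $\gamma$ with $\A(\gamma)=\sys_\rho(M)$ spans a $\rho$-invariant global disk-like surface of section $\DD$. Moreover:
\begin{itemize}
\item[1.] $\mu_\RS(\gamma)=\frac32$ and $\mu_\CZ(\gamma)\in\{3,4\}$.
\item[2.] The form $d\lambda$ is symplectic on $\mathring\DD$, no invariant global disk-like surface of section has smaller area, and
$$\int_\DD d\lambda=\sys_\rho(M)\le2\sys(M).$$
\item[3.] The return map of $\mathring\DD$ is symplectic, and $\rho|_{\mathring\DD}$ is antisymplectic.
\end{itemize}
\end{Thm}

No nondegeneracy is assumed. The next result says that the bounds in items 1 and 2 are optimal.

\begin{Thm}\label{thm:sharp}
For every $c<2$ there is a real, strictly convex hypersurface $M$ with $\sys_\rho(M)>c\sys(M)$ on which all symmetric periodic orbits have Conley--Zehnder index $4$. No real hypersurface sufficiently $C^\infty$-close to $M$ has an invariant global disk-like surface of section whose spanning orbit has index $3$.
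\end{Thm}

Both theorems are proved in Section \ref{sec:proof}.

\section{Linking numbers and invariant pages}

We use Schwartzman--Fried--Sullivan theory as presented in \cite{Hry20}. For a periodic orbit $\gamma$, let $M_\gamma$ be the compact manifold obtained by replacing $\gamma$ with its torus of normal directions. The flow lifts smoothly to $M_\gamma$, and so does $\rho$ if $\gamma$ is symmetric. Let $\beta_\gamma$ be a closed one-form on $M_\gamma$ which represents $\lk(\cdot,\gamma)$ and is positive on the meridian circles of $\p M_\gamma$. For an ergodic invariant probability measure $\mu$ on $M$ put
$$Q(\gamma,\mu)=\int\beta_\gamma(X)\,d\mu .$$
Here the measure $\mu_\gamma$ carried by $\gamma$ is replaced with any invariant lift to $\p M_\gamma$. Thus
\begin{equation}\label{eq:Q}
Q(\gamma,\mu_\delta)=\frac{\lk(\gamma,\delta)}{\A(\delta)}\quad(\delta\ne\gamma),\qquad
Q(\gamma,\mu_\gamma)=\frac{\slk(\gamma)+\rot(\gamma)}{\A(\gamma)} .
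\end{equation}
We extend $Q$ and $\A$ additively to \emph{orbit sets}, that is, finite sums of periodic orbits.

\begin{Def}
A periodic orbit $\gamma$ is \textbf{positive} if $Q(\gamma,\mu)>0$ for every ergodic $\mu$.
\end{Def}

\begin{Lemma}\label{lem:page}
If $\gamma$ is positive, then $\beta_\gamma$ can be chosen with $\beta_\gamma(X)>0$ on $M_\gamma$. It defines a fibration $M_\gamma\to\R/\Z$ whose fibers project to global surfaces of section spanned by $\gamma$. They are disks if $\gamma$ is unknotted. If $M$ is real and $\gamma$ is symmetric, one of them is invariant.
\end{Lemma}

\begin{proof}
The function $\beta_\gamma(X)$ has positive integral for all invariant probability measures on the compact space $M_\gamma$. Hence $\frac1T\int_0^T(\phi^t)^*\beta_\gamma\,dt$ is positive on $X$ for large $T$. It is still positive on meridians, because the flow permutes them. In the symmetric case $\rho$ reverses both $X$ and the meridians, so we may further replace this form $\beta$ by $\frac12(\beta-\rho^*\beta)$.

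Integration gives the fibration. Each fiber meets each meridian once and transversally, so it projects to an embedded surface with boundary $\gamma$. A fiber surface has minimal genus. In the symmetric case the fiber through a point of $\Lambda\setminus\gamma$ is invariant.
\end{proof}

\begin{Lemma}\label{lem:mono}
Let $\tilde u=(a,u)$ be a connected finite energy curve in $\R\times M$ with positive orbit set $\Gamma_+$ and negative orbit set $\Gamma_-$. Then $Q(\Gamma_+,\mu)\ge Q(\Gamma_-,\mu)$ for all ergodic $\mu$. The inequality is strict if $u$ meets the support of $\mu$ outside the asymptotic orbits.
\end{Lemma}

\begin{proof}
We may assume that $\tilde u$ does not cover a trivial cylinder. Its intersections with the holomorphic strips over Reeb trajectories are then isolated and positive.

Suppose $\mu$ is not carried by an asymptotic orbit. Choose a $\mu$-generic recurrent point outside the closure of the image of $u$, and close up long pieces of its trajectory by short arcs missing this closure. The intersection number of such a loop with $u$ is its linking number with $\Gamma_+-\Gamma_-$. By the ergodic theorem, $Q(\Gamma_+,\mu)-Q(\Gamma_-,\mu)$ is therefore the number of intersections per unit time. This is nonnegative. Under the last hypothesis, all trajectories through some open set of positive measure meet $u$ within time one, so it is positive.

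Suppose $\mu=\mu_\delta$ for an asymptotic orbit $\delta$, and put $\theta=\slk(\delta)+\rot(\delta)$. The number of intersections of $u$ with $\delta$ is the linking number of $\delta$ with the positive ends minus that with the negative ends. By the winding bounds of \cite{HWZ95}, an end at $\delta^m$ links $\delta$ at most $m\theta$ times if it is positive, and at least $m\theta$ times if it is negative. Now use \eqref{eq:Q}.
\end{proof}

\begin{Lemma}\label{lem:hopf}
A dynamically convex $M$ has a Hopf orbit, and all its Hopf orbits are positive.
\end{Lemma}

\begin{proof}
By \cite{HWZ98} and \cite[Theorem 1.7]{Hry14}, Hopf orbits exist and each Hopf orbit $\gamma$ spans a global disk-like surface of section. Counting crossings with this disk as above gives $Q(\gamma,\mu)>0$ for $\mu\ne\mu_\gamma$. For $\mu_\gamma$ use \eqref{eq:Q} and $\rot(\gamma)>1$.
\end{proof}

\begin{Lemma}\label{lem:chord}
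If $M$ is real and $\delta$ is a positive Hopf orbit, then $\sys_\rho(M)\le2\A(\delta)$.
\end{Lemma}

\begin{proof}
The disk of Lemma \ref{lem:page} is transverse to the lifted flow up to the boundary. By Edtmair \cite[Theorem 1.3]{Edt}, the domain bounded by $M$ then embeds symplectically into the cylinder $\{\pi|z_1|^2\le\A(\delta)\}$.

We now use Mohnke's construction \cite{Moh}. Suppose $\Lambda$ has no chord of length at most $\A(\delta)$. Then it has none of length at most $b$, for some $b>\A(\delta)$. The map $(p,t,s)\mapsto\sqrt s\,\phi^t(p)$ embeds $\Lambda\times(0,b)\times(0,1)$ into the domain and pulls $\lambda$ back to $s\,dt$. A circle of area $b'>\A(\delta)$ in the rectangle thus gives an embedded Lagrangian torus whose group of periods is $b'\Z$. By Sikorav's theorem \cite[Section 3.2]{Pol}, the cylinder contains no such torus.
\end{proof}

\section{Fibered periodic orbits}

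In this section $P$ is a positive Hopf orbit. The \textbf{degree} of a periodic orbit $\delta\ne P$ is the positive integer $\lk(\delta,P)$.

\begin{Prop}\label{prop:fibered}
Let $\gamma\ne P$ be a periodic orbit of degree $k$. Suppose that $\lk(\delta,\gamma)>0$ for every periodic orbit $\delta\neq P$ of degree less than $k$. Then $\gamma$ is a fibered knot, and its genus $g$ satisfies $\slk(\gamma)=2g-1$.
\end{Prop}

For a compact oriented three-manifold $Y$, let $B_Y\subset H_1(Y;\R)$ be the dual Thurston ball. It is a centrally symmetric polytope, and the Thurston norm of $u\in H^1(Y;\R)$ is $\max_{B_Y}u$. Suppose $Y$ fibers over the circle in the class $u$, with fibers of negative Euler characteristic. Let $K_Y$ be minus the Poincar\'e dual of the Euler class of the fibers, taken relative to the outward normal along $\p Y$. By \cite{Thu}, $K_Y$ is the only maximum point of $u$ on $B_Y$. Moreover every integral class whose only maximum point is $K_Y$ is fibered, and its fiber realizes the norm.

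\begin{Lemma}\label{lem:floer}
Let $Y$ be the mapping torus of an area preserving diffeomorphism of a closed surface of genus at least two, and let $\Omega$ be the induced closed two-form. Let $e$ be a vertex of $B_Y$, and assume that the Poincar\'e dual of $[\Omega]$ is a positive multiple of $e$. Then the suspension flow has an orbit set in the real homology class $\frac12(K_Y-e)$.
\end{Lemma}

\begin{proof}
For a closed irreducible $Y$, the ball $B_Y$ is the convex hull of the duals of the classes $c_1(\mathfrak s)$ for which monopole Floer homology is nonzero \cite[Section 41.4]{KM}. So the vertex $-e$ is dual to such a class $c_1(\mathfrak s)$. The class $\Gamma\in H_1(Y;\Z)$ corresponding to $\mathfrak s$ satisfies $2\Gamma-K_Y=-e$. Our hypothesis says that $\Gamma$ is negative monotone. For a nondegenerate map and such a class, Lee and Taubes \cite[Theorem 1.1 and Corollary 1.5]{LT} identify periodic Floer homology with the monopole Floer cohomology of $\mathfrak s$. Hence there is an orbit set in the class $\Gamma$. For a degenerate map we take a limit of nondegenerate Hamiltonian perturbations. These preserve $[\Omega]$, and $\Gamma$ bounds the periods.
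\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibered}]
Let $E$ be the exterior of $\gamma\cup P$. We use $(\ell_\gamma,\ell_P)=(\lk(\cdot,\gamma),\lk(\cdot,P))$ as coordinates on $H_1(E;\R)$. By Lemma \ref{lem:page}, $E$ fibers in the class $\ell_P$, with fiber a disk with $k$ holes. Projection along $X$ identifies the tangent planes of the fibers with $\xi$. The class $\ell_\gamma$ is dual to a surface bounded by a Seifert longitude of $\gamma$ and $k$ reversed meridians of $P$. Along these curves the normal of $\p E$ has winding numbers $-\slk(\gamma)$ and $-1$, respectively. Therefore
\begin{equation}\label{eq:K}
\ell_\gamma(K_E)=\slk(\gamma)+k,\qquad\ell_P(K_E)=k-1 .
\end{equation}
If $k=1$, then $\gamma$ is an unknot, $E=T^2\times[0,1]$, and $K_E=0$, which proves the claim. Let $k\ge2$.

Suppose $K_E$ is the only maximum point of $\ell_\gamma$ on $B_E$. Then $\ell_\gamma$ is fibered. The fibers meet the torus around $P$ in $k$ meridians, so the fibration extends over $P$. Thus $\gamma$ is fibered and $2g-1+k=\ell_\gamma(K_E)$, as required.

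Otherwise, let $\tau\ge0$ be the largest number for which $K_E$ is not the only maximum point of $u=\ell_\gamma+\tau\ell_P$. Then $u$ attains its maximum along an edge $[K_E,e']$. Since $|\ell_P(e')|\le k-1$, the class $\Gamma=\frac12(K_E-e')$ satisfies
\begin{equation}\label{eq:Gamma}
0<\ell_P(\Gamma)\le k-1,\qquad\ell_\gamma(\Gamma)=-\tau\ell_P(\Gamma)\le0 .
\end{equation}
We derive a contradiction by realizing $\Gamma$ by an orbit set.

\smallskip
\emph{Step 1. Making the flow linear near $\p E$.}
Near each of $\gamma$ and $P$ there are Seifert framed coordinates $(t,re^{2\pi i\theta})$, with $t,\theta\in\R/\Z$, in which
$$\alpha=H\,dt+y\,d\theta,\qquad y=\pi r^2,\qquad H=T+O(r^2).$$
Here $T$ is the period. They are obtained from Martinet's normal form by rescaling $r$. The Reeb field is positively proportional to $\p_t+H_\theta\p_y-H_y\p_\theta$. Replace $H$ by
$$H_\epsilon=T+\chi(y/\epsilon)(H-T)+G(y).$$
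Here $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, while $-b\le G'\le0$, $G'=-b$ on $[0,2\epsilon]$, and $G=0$ on $[3\epsilon,\infty)$. For fixed $b>0$, the new Reeb fields $X_\epsilon$ converge uniformly on $M$ to $X$ as $\epsilon\to0$.

Choose $\beta_P$ as in Lemma \ref{lem:page}, and recall that $\beta_P(\p_\theta)>0$ near $P$. For $y\ge2\epsilon$ we have only added a nonnegative multiple of $\p_\theta$ to the direction field. For $y\le2\epsilon$ the direction is $\p_t+O(r)\p_r+(b+O(1))\p_\theta$, with bounds independent of $b$ and $\epsilon$. Hence for a large fixed $b$ we have $\beta_P(X_\epsilon)\ge c>0$, uniformly in small $\epsilon$.

Identify $E$ with the complement of the two tubes $\{y<\epsilon/2\}$. It is invariant under $X_\epsilon$. We claim that for small $\epsilon$,
\begin{equation}\label{eq:low}
\text{every closed orbit with $\ell_P<k$ has $\ell_\gamma>0$.}
\end{equation}
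Indeed, counterexamples in $E$ have bounded period, so a subsequence converges as $\epsilon\to0$ to a cover of a periodic orbit $\delta$ of $X$. Either $\delta=P$, or $\delta$ has degree less than $k$. In both cases $\delta\ne\gamma$ and $\lk(\delta,\gamma)>0$, which is a contradiction. Fix such an $\epsilon$.

\smallskip
\emph{Step 2. Closing up.}
Take the exterior of two regular orbits of the circle action $(e^{is}z_1,e^{iks}z_2)$ on $S^3$. The linking numbers with these two orbits are $(k,k)$ for a regular orbit and $(1,1)$ for the exceptional one. Add handles to the base orbifold, and call the resulting Seifert manifold $Z$. Glue $-Z$ to $E$, matching meridians and Seifert longitudes and inserting a collar $T^2\times[0,1]$ at each torus. We obtain a closed manifold $Y$ to which $\ell_\gamma$ and $\ell_P$ extend. In particular $H_1(E;\R)$ is a subspace of $H_1(Y;\R)$, and it contains the class of the Seifert fiber.

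The Thurston norm is additive along incompressible tori \cite[Proposition 3.5]{EN}. On $Z$ it is the absolute value of the product of the orbifold Euler characteristic and the value on the regular fiber. Hence
$$B_Y=B_E+[-\kappa,\kappa],\qquad\kappa=(n,n),$$
where $n>0$ grows with the number of handles. Since $u(\kappa)>0$, the point $e=e'+\kappa$ is a vertex of $B_Y$. We take $n$ so large that both coordinates of $e$ are positive.

Define a nowhere vanishing closed two-form $\Omega$ on $Y$ as follows. On $E$ it is the differential of the modified contact form, which equals $dy\wedge(d\theta-b\,dt)$ near $\p E$. On $Z$ it is the pullback of an area form of the base. On the collars we extend the coordinate $y$ and interpolate by
$$\Omega=dy\wedge\big(p(y)\,d\theta-q(y)\,dt\big),\qquad p,q>0 .$$
The kernel of $\Omega$ directs a flow which extends that of $X_\epsilon$ and runs along the fibers in $Z$. On the collars its direction is $p\,\p_t+q\,\p_\theta$. This direction has class $(q,kp)$ on the collar at $\gamma$, where $\ell_P$ of a closed orbit is thus at least $k$. It has class $(kp,q)$ on the collar at $P$. So \eqref{eq:low} holds on all of $Y$. Also $\ell_P$ is positive on the asymptotic cycle of every invariant probability measure. Averaging as in Lemma \ref{lem:page} shows that $(Y,\Omega)$ is an area preserving mapping torus, fibered in the class $\ell_P$. The maximum point of $\ell_P$ on $B_Y$ is $K_Y=K_E+\kappa$, so the fiber has genus at least two.

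\smallskip
\emph{Step 3. Monotonicity.}
The Poincar\'e dual of $[\Omega]$ is the asymptotic cycle of the invariant volume. It is the sum of contributions from the four pieces of $Y$, all of which lie in $H_1(E;\R)$. The collar at $P$ contributes $\int(kp,q)\,dy$. By the choice of $p$ and $q$, this can be any vector with positive coordinates. We can therefore make the sum a large positive multiple of $e$.

Lemma \ref{lem:floer} now gives an orbit set in the class $\frac12(K_Y-e)=\Gamma$. By \eqref{eq:Gamma} it is nonempty and each of its orbits has $0<\ell_P<k$. Then \eqref{eq:low} gives $\ell_\gamma(\Gamma)>0$, contradicting \eqref{eq:Gamma}.
\end{proof}

\section{Real holomorphic curves of higher genus}

In this section $\alpha$ is nondegenerate and $\gamma$ is a periodic orbit with $\mu_\CZ(\gamma)\ge3$. We assume that $\gamma$ bounds an embedded surface $S\subset M$ of genus $g$, and that $d\alpha_1>0$ on the interior of $S$ for some contact form $\alpha_1=f\alpha$ with $f>0$. By the \emph{real case} we mean that $M$, $f$, and $S$ are $\rho$-invariant. All choices are then made equivariantly.

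\subsection{The moduli spaces}

\begin{Lemma}\label{lem:curve}
There are an $\omega$-compatible almost complex structure $J$ on $\C^2$ and an embedded $J$-holomorphic curve $\Sigma$ of genus $g$ such that, outside a compact set, $J$ is cylindrical for $\alpha$ and $\Sigma$ agrees with $\R\times\gamma$. In the real case $\rho^*J=-J$ and $\rho(\Sigma)=\Sigma$.
\end{Lemma}

\begin{proof}
Write $\C^2\setminus\{0\}=\R\times M$ with $\lambda=e^s\alpha_1$. Let $\psi(r,t)$, $0\le r\le1$, be a collar of $S$ with $\psi(0,\cdot)=\gamma$, so thin that $\alpha_1(\p_t\psi)>0$. Place the rest of $S$ at height zero and continue it by
$$(\sigma,t)\longmapsto\big(h(\sigma),\psi(r(\sigma),t)\big),\qquad\sigma\ge0 .$$
Here $r(0)=1$, $r'<0$ on $[0,2)$, and $r=0$ on $[2,\infty)$. The function $h$ is nondecreasing and unbounded, vanishes near $0$, and has $h'>0$ on $[1,\infty)$. The form $\omega$ pulls back to
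$$e^h\big(h'\alpha_1(\p_t\psi)+r'd\alpha_1(\p_r\psi,\p_t\psi)\big)\,d\sigma\wedge dt>0 .$$
So we obtain an embedded symplectic surface $\Sigma$. Choose a metric which makes $T\Sigma$ orthogonal to its symplectic complement and which comes from a cylindrical almost complex structure at infinity. Polar decomposition gives $J$.
\end{proof}

Consider connected finite energy $J$-curves $C\subset\C^2$, of any genus, with exactly one puncture, asymptotic to $\gamma$. They are somewhere injective because $\gamma$ is simple, and we identify them with their images. If $C$ has genus $h$ and singularity number $\delta(C)$, the adjunction formula \cite{Sie} reads $\slk(\gamma)=2h-1+2\delta(C)$. Applying it to $\Sigma$ as well gives
\begin{equation}\label{eq:adj}
\slk(\gamma)=2g-1,\qquad h+\delta(C)=g .
\end{equation}
If $C\ne\Sigma$, its end has an asymptotic winding number $\wind(C)$. The intersection number of $C$ and $\Sigma$ is the linking number of their ends, so
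\begin{equation}\label{eq:int}
C\cdot\Sigma=2g-1+\wind(C).
\end{equation}
Let $\MM_j$ consist of $\Sigma$ and all $C$ with $\wind(C)\le j$, with the topology of convergence as currents. In the real case $\rho$ acts on $\MM_j$, with fixed point set $\MM_j^\rho$.

By \cite{BEHWZ}, every sequence in $\MM_j$ has a subsequence converging to a holomorphic building. Let $C_\infty$ be the level of this building in $\C^2$, and let $\Gamma$ be its asymptotic orbit set. There are three possibilities.
\begin{itemize}
\item[(a)] $\A(\Gamma)=\A(\gamma)$. The upper levels have no $d\alpha$-area, so they lie in $\R\times\gamma$, and the ends of the sequence are uniformly close to $\gamma$. By exactness $C_\infty$ has only one nonconstant component. Since intersections with $\Sigma$ persist, \eqref{eq:int} shows that it belongs to $\MM_j$.
\item[(b)] $\Gamma$ is empty. The curves leave every compact subset of $\C^2$.
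\item[(c)] $0<\A(\Gamma)<\A(\gamma)$. Lemma \ref{lem:mono}, applied to the upper levels, gives $Q(\Gamma,\cdot)\le Q(\gamma,\cdot)$.
\end{itemize}
We say that a subset of $\MM_j$ \textbf{breaks} along $\Gamma$ if it contains a sequence of type (c). If $\MM_j^\rho$ breaks along $\Gamma$, then $\rho(\Gamma)=\Gamma$.

The closure of $\MM_j$ in the space of currents is compact and metrizable. Replace $\omega$ at infinity by $d(\varphi(s)\alpha)$, with $\varphi$ increasing and bounded. The resulting area is lower semicontinuous on the closure. It is proportional to $\A(\Gamma)$, which takes finitely many values. Hence $\MM_j$ is open in its closure, and so it is locally compact.

\begin{Prop}\label{prop:break}\leavevmode
\begin{itemize}
\item[1.] If $g\ge1$, then $\MM_1$ breaks.
\item[2.] In the real case, if $g\ge1$, then $\MM_1^\rho$ breaks.
\item[3.] In the real case, if $g=0$ and $\mu_\RS(\gamma)\ge\frac52$, then $\MM_2^\rho$ breaks.
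\item[4.] If $g=0$ and $\MM_1$ does not break, then $\gamma$ is positive.
\end{itemize}
\end{Prop}

We treat items 1--3 together. Let $T\subset\MM_j$ be the space in question, and put
$$n=2g-1+j,\qquad N=g+j\ge2 .$$
Let $q=2N$ in item 1, and $q=N$ in items 2 and 3. Below, $H_c^*$ is Alexander--Spanier cohomology with compact supports and coefficients in $\Z_2$.

\subsection{The class of a point}

\begin{Lemma}\label{lem:point}
The curve $\Sigma$ has a neighborhood $U$ in $T$ which is an open $q$-ball, and the map $H_c^q(U)\to H_c^q(T)$ is nonzero.
\end{Lemma}

\begin{proof}
No genericity of $J$ is needed. The condition $\wind\le1$ is imposed by an exponential weight in the gap between the eigenvalues of winding numbers $1$ and $2$, as in \cite{HWZ99,Hry12}. The weighted Conley--Zehnder index is then $3$. A curve of genus $h$ in $\MM_1$ thus has Fredholm index $2h+2$ and normal Chern number $2h$.

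Suppose it has $z$ critical points, counted with multiplicity, so that $z\le\delta(C)=g-h$. By \cite[Section 3]{Wen}, the cokernel of its linearized operator is that of the operator on the generalized normal bundle, whose adjusted Chern number is $2h-z$. A nonzero element of this cokernel has at most $(2h-2)-(2h-z)=z-2$ zeros. Evaluation at $z-1$ points shows that the cokernel has dimension at most $2\max(z-1,0)$.

In particular embedded curves are regular. They form a manifold $\MM^\circ$ of dimension $d=2g+2$. It is open in $\MM_1$, because by \eqref{eq:adj} no genus can be lost in a sequence with an embedded limit. Near a curve of genus $h<g$, a finite dimensional reduction embeds the space of curves of that genus into a Euclidean space of dimension at most
$$2h+2+2\max(z-1,0)\le2g .$$
So $\MM_1\setminus\MM^\circ$ is a countable union of compact sets of covering dimension at most $d-2$, and has dimension at most $d-2$ itself. It follows that $H_c^i(\MM_1)=0$ for $i>d$ and that $H_c^d(\MM_1)\cong H_c^d(\MM^\circ)$. Summing over the components of $\MM^\circ$ gives a homomorphism $\int:H_c^d(\MM_1)\to\Z_2$ which is nonzero on the class of a point. This proves the lemma for item 1.

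In the real case, $\rho$ acts on the kernel of the normal operator of $\Sigma$, and this kernel provides an equivariant chart $W$. The fixed subspace has dimension $g+1$. To see this, deform the operator equivariantly to a complex linear one, keeping the weight in the spectral gap. Multiplication by $i$ then interchanges the invariant and antiinvariant parts, so each has half of the index.

Let $G=\{1,\rho\}$ and $H^*(BG;\Z_2)=\Z_2[t]$. The top row of the Borel spectral sequence and the invariant functional $\int$ give a $\Z_2[t]$-linear map $H^{d+*}_{G,c}(\MM_1)\to\Z_2[t]$. It sends the equivariant Thom class of $W$ to $1$, so no power of $t$ kills this class. By the localization theorem \cite[Section 4]{Qui}, applied to the one-point compactification, the restriction of this class to $\MM_1^\rho$ is nonzero. The restriction is $t^{g+1}$ times the class of the point $\Sigma$ in $H_c^{g+1}(\MM_1^\rho)$. This proves the lemma for item 2.

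In item 3, all curves in $\MM_2$ are embedded planes of weighted index $3$ or $4$ and normal Chern number $1$. They are regular, so $\MM_2^\rho$ is a manifold. By \eqref{eq:indices} we have $\nu_2<0$. In passing from $\MM_1$ to $\MM_2$, the weight crosses exactly one eigenvalue with an invariant eigenfunction, namely $\nu_2$. The invariant index therefore rises from $1$ to $2$.
\end{proof}

\subsection{Intersection divisors}

We will record a curve by its intersections with $\Sigma$ and by the way in which it links loops on $\Sigma$.

\begin{Lemma}\label{lem:phase}
There is a continuous function $\Phi(C,x)\in S^1\subset\C$, defined for $C\in\MM_j$ and $x\in\C^2\setminus C$, whose degree along a loop in $\C^2\setminus C$ is the linking number of the loop with $C$. In the real case $\Phi(\rho C,\rho x)=\overline{\Phi(C,x)}$.
\end{Lemma}

\begin{proof}
We use a version of the solid angle. Let $O\subset S^3$ be an open round ball whose closure misses the radial projection of $\gamma$. Let $\Theta$ be a three-form of integral one with compact support in $O$. The map $\pi_x:C\to S^3$, $y\mapsto(y-x)/|y-x|$, is proper over $O$. By (a), this holds locally uniformly in $(C,x)$.

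Choose $o\in O\setminus\pi_x(C)$ and a primitive $\vartheta$ of $\Theta$ on $O\setminus\{o\}$ which vanishes near $\p O$. Put
$$\Phi(C,x)=\exp\Big(\pm2\pi i\int_C\pi_x^*\vartheta\Big).$$
Other choices $o',\vartheta'$ change the integral by an integer, the intersection number of $\pi_x(C)$ with a path from $o$ to $o'$. The same choices work for nearby $(C,x)$, so $\Phi$ is continuous. By Stokes' theorem, its degree along a loop $\tau$ is, up to a universal sign, the degree over $O$ of the Gauss map $\tau\times C\to S^3$. This is the linking number. In the real case take $O$ and $\Theta$ invariant, and note that $\rho$ preserves the orientation of $S^3$ and reverses that of curves.
\end{proof}

Let $\hat\Sigma=\Sigma\cup\{\infty\}$ be the closed Riemann surface. A \emph{phased divisor} is a pair $(D,\varphi)$ of the following kind. The first entry is an effective divisor on $\Sigma$ of degree at most $n$. The second is a continuous map $\varphi:\Sigma\setminus D\to S^1$ whose winding number at each point of $D$ is the multiplicity of that point. Divisors converge if they converge in $\mathrm{Sym}^n\hat\Sigma$ after adding multiples of $\infty$, and phases converge if they do so locally uniformly off the limit divisor. The pair is \emph{real} if $\rho D=D$ and $\varphi\circ\rho=\bar\varphi$.

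\begin{Lemma}\label{lem:AJ}
There is a continuous map $F$ from phased divisors to $S^{2N-1}\subset\C^N$ with the following properties.
\begin{itemize}
\item[(i)] $F(D,-\varphi)=-F(D,\varphi)$.
\item[(ii)] Suppose $D_i\to D$, and the degree of $\varphi_i$ along each loop in $\Sigma\setminus D$ is eventually that of $\varphi$. Then the lines $\C F(D_i,\varphi_i)$ converge to $\C F(D,\varphi)$.
\item[(iii)] In the real case, $F$ maps real pairs to $S^{N-1}\subset\R^N$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\HH$ be the vector space of real harmonic one-forms on $\hat\Sigma$. For $a\in\HH$, let $V_a$ be the space of functions $f:\Sigma\to\C$ with $\bar\p f+2\pi i\,a^{0,1}f=0$ and with a pole of order at most $n$ at $\infty$. These are the holomorphic sections of a line bundle of degree $n>2g-2$. By Riemann--Roch, the spaces $V_a$ form a vector bundle of rank $n-g+1=N$ over $\HH$. We fix a trivialization. In the real case $f\mapsto\overline{f\circ\rho}$ maps $V_a$ to $V_{-\rho^*a}$, and we take the trivialization to be real over the linear subspace $\{a=-\rho^*a\}$.

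Given $(D,\varphi)$, let $\eta$ be the differential of the third kind with residue divisor $D-(\deg D)\infty$ and imaginary periods. The class $[\operatorname{Im}\eta/2\pi]-[\varphi]\in H^1(\Sigma\setminus D;\R)$ vanishes on small loops around the punctures. It is therefore represented by a unique $a\in\HH$. Then
$$f=\exp\int(\eta-2\pi i\,a)\in V_a$$
is single valued, has zero divisor $D$, and $f/|f|$ is homotopic to $\varphi$. It is determined up to a constant factor. In the situation of (ii), both $\eta$ and $a$ converge, and hence so do the lines $\C f$.

It remains to fix the factor. Write $\varphi=e^{i\zeta}f/|f|$ with $\zeta:\Sigma\setminus D\to\R$ continuous. Fix a compact disk $\Delta\subset\Sigma$ with an area measure. We require the mean of $\zeta$ over $\Delta$, with the weight $\max(|f|-\frac12\max_\Delta|f|,0)$, to lie in $2\pi\Z$. This determines $f$ up to a positive factor, continuously in $(D,\varphi)$ and compatibly with $\rho$. Let $F(D,\varphi)$ be the corresponding unit vector. Properties (i) and (iii) follow from the uniqueness of this normalization.
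\end{proof}

\subsection{Breaking}

\begin{proof}[Proof of Proposition \ref{prop:break}]
Consider items 1--3. By \eqref{eq:int} and positivity of intersections,
$$\Psi:T\setminus\{\Sigma\}\to S^{q-1},\qquad\Psi(C)=F\big(C\cap\Sigma,\ \Phi(C,\cdot)|_{\Sigma\setminus C}\big)$$
is well defined and continuous. We claim that it has odd degree on a small sphere around $\Sigma$.

On the boundary of a thin tubular neighborhood of $\Sigma$, the function $\Phi(\Sigma,\cdot)$ has degree one on each fiber. Fiberwise averaging of its argument gives a trivialization of the normal bundle, which is equivariant in the real case. The tangent space $\KK\cong\R^q$ of $T$ at $\Sigma$ then consists of functions $v:\Sigma\to\C$ solving a linear Cauchy--Riemann equation. For a unit vector $v$, the curve $C_{\epsilon v}$ in our chart is the graph of $\epsilon v+o(\epsilon)$, uniformly in $v$ on compact subsets of $\Sigma$.

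The zeros of $v$ are isolated and positive, so $C_{\epsilon v}\cap\Sigma$ converges to $\operatorname{div}v$ as $\epsilon\to0$. A loop in $\Sigma\setminus\operatorname{div}v$ links $C_{\epsilon v}$ as often as its push-off in the direction $-v$ links $\Sigma$. By the choice of trivialization, this is the winding number of $v$ along the loop. Put
$$\Psi_0(v)=F(\operatorname{div}v,\ v/|v|)\in S^{q-1}.$$
By Lemma \ref{lem:AJ}(ii), for small $\epsilon$ the map $v\mapsto\Psi(C_{\epsilon v})$ is uniformly close to $c(v)\Psi_0(v)$, for a continuous function $c$ of modulus one. In item 1, $c$ maps $S^{2N-1}$ to $S^1$. In items 2 and 3, it maps $S^{N-1}$ to $\{\pm1\}$. Since $N\ge2$, it is homotopic to a constant in both cases. The map $\Psi_0$ is odd by Lemma \ref{lem:AJ}(i), so it has odd degree by Borsuk's theorem. This proves the claim.

Now suppose that $T$ does not break. Then a sequence $C_i$ leaving all compact subsets of $T$ is of type (b). The divisors $C_i\cap\Sigma$ tend to the zero divisor, and any fixed loop is eventually unlinked from $C_i$. By Lemma \ref{lem:AJ}(ii), $\Psi(C_i)$ accumulates only on the line $\C F(0,1)$. Since $N\ge2$, we can choose a closed ball in $S^{q-1}$ disjoint from this line.

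Let $U$ be a small open ball around $\Sigma$. The preimage of the chosen ball in $T\setminus U$ is compact. Pulling back a generator supported in this ball gives a class in $H_c^{q-1}(T\setminus U)$, and by the claim it restricts to the generator of $H^{q-1}(\p U)$. In the exact sequence
$$H_c^{q-1}(T\setminus U)\longrightarrow H_c^q(U)\longrightarrow H_c^q(T)$$
the first map is therefore onto. This contradicts Lemma \ref{lem:point}.

In item 4, $\MM_1$ is a two dimensional manifold of embedded planes with normal Chern number zero. Nonzero tangent vectors are nowhere vanishing normal sections, so the union of these planes is open. It is closed because $\MM_1$ does not break, so it is all of $\C^2$. Given $x\in M\setminus\gamma$, choose planes through $(i,x)\in\R\times M$ with $i\to\infty$. No subsequence is of type (a), so the sequence is of type (b). It thus eventually lies in the region where $J$ is cylindrical. Lemma \ref{lem:mono} now gives $Q(\gamma,\mu)>0$ for all $\mu\ne\mu_\gamma$. For $\mu_\gamma$ use \eqref{eq:Q} and \eqref{eq:adj}.
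\end{proof}

\section{Shortest symmetric orbits}\label{sec:proof}

Small perturbations preserve dynamical convexity only up to a given action. We therefore begin with a truncated statement.

\begin{Prop}\label{prop:nondeg}
Let $M$ be real and nondegenerate, let $P$ be a positive Hopf orbit, and let $k_0\ge1$. Let $\PP$ consist of $P$ and the periodic orbits of degree at most $k_0$, and assume that $\mu_\CZ\ge3$ on $\PP$.
\begin{itemize}
\item[1.] Every $\gamma\in\PP$ is positive and satisfies $\sys_\rho(M)\le2\A(\gamma)$.
\item[2.] If $\gamma\in\PP$ is symmetric and $\A(\gamma)=\sys_\rho(M)$, then $\gamma$ is a Hopf orbit with $\mu_\RS(\gamma)=\frac32$.
\end{itemize}
\end{Prop}

\begin{proof}
By Lemma \ref{lem:page} the degree bounds the action, so $\PP$ is finite. Order it by putting $P$ first and sorting the other orbits by degree, and within one degree by action.

We first record what happens when a moduli space of an orbit $\gamma\in\PP\setminus\{P\}$ breaks along $\Gamma$. We have $Q(\Gamma,\mu_P)\le Q(\gamma,\mu_P)$, and each orbit of $\Gamma$ contributes positively to the left side. So each of these orbits is $P$ or has degree at most that of $\gamma$. It also has smaller action than $\gamma$. Hence it lies in $\PP$ and precedes $\gamma$.

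We prove item 1 by induction. For $P$ it is Lemma \ref{lem:chord}. Let $\gamma\ne P$. Orbits of lower degree are positive, so they link $\gamma$ positively. By Proposition \ref{prop:fibered}, $\gamma$ is fibered with $\slk(\gamma)=2g-1$. By Etnyre and Van Horn-Morris \cite[Corollary 1.2 and Theorem 1.6]{EV}, such a transverse knot in the tight three-sphere is transversely isotopic to the binding of a supporting open book. A page and an adapted contact form thus provide the data $S,\alpha_1$ of Section 5.

If $\MM_1$ breaks along $\Gamma$, then $Q(\gamma,\cdot)\ge Q(\Gamma,\cdot)$ and $\A(\gamma)>\A(\Gamma)$, so both assertions follow from the induction hypothesis. If it does not break, Proposition \ref{prop:break} shows that $g=0$ and that $\gamma$ is positive. Then $\gamma$ is a Hopf orbit, and Lemma \ref{lem:chord} applies.

For item 2, item 1 and Lemma \ref{lem:page} give an invariant global surface of section $S$ spanned by $\gamma$. We are in the real case of Section 5, with $\alpha_1=\alpha$. Suppose that $g\ge1$ or $\mu_\RS(\gamma)\ge\frac52$. By Proposition \ref{prop:break}, a real moduli space breaks along a nonempty invariant orbit set $\Gamma$ with $\A(\Gamma)<\sys_\rho(M)$.

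The orbits of $\Gamma$ lie in $\PP$. For $\gamma\ne P$ this was shown above. For $\gamma=P$ we have $g=0$, and the breaking curves meet $\Sigma$ at most once by \eqref{eq:int}. Since $\A(\Gamma)<\A(P)$, the orbit $P$ does not occur in $\Gamma$, and persistence of intersections gives $\lk(\Gamma,P)=C_\infty\cdot\Sigma\le1\le k_0$.

No orbit of $\Gamma$ is symmetric, so $\Gamma$ contains two distinct orbits $\delta$ and $\rho(\delta)$. Then $2\A(\delta)\le\A(\Gamma)<\sys_\rho(M)$, contradicting item 1. Hence $g=0$ and $\mu_\RS(\gamma)\le\frac32$. Now \eqref{eq:adj} shows that $\gamma$ is a Hopf orbit, and $\mu_\CZ(\gamma)\ge3$ gives $\mu_\RS(\gamma)\ge\frac32$.
\end{proof}

We use the following standard approximation. If $M$ is real and $L$ is an invariant finite union of periodic orbits, then there are invariant functions $f$, arbitrarily $C^\infty$-close to $1$, such that $f\alpha$ is nondegenerate and $f=1$, $df=0$ along $L$. This is the argument of \cite[Section 6]{HWZ98}, with each local perturbation placed off $\Lambda$ and copied to its mirror image. Up to a given action, one first makes the chords of $\Lambda$ transverse. There are then finitely many symmetric orbits. If the linearized flow along a half-chord is $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the return map has trace $2+4bc$, which can be varied freely. The remaining orbits are disjoint from their mirror images and are treated as usual. Note that $f\alpha$ is the contact form of the real starshaped hypersurface $\sqrt f\,M$.

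\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:hopf} there is a positive Hopf orbit $P$. Let $\alpha_i\to\alpha$ be nondegenerate real contact forms which have $P$ as a periodic orbit, with Reeb fields $X_i$. For $\beta_P$ as in Lemma \ref{lem:page} and large $i$, the functions $\beta_P(X_i)$ lie between two positive constants. So $P$ remains positive, and degree and action are uniformly comparable. By lower semicontinuity of the index, for each fixed $k_0$ Proposition \ref{prop:nondeg} applies to $\alpha_i$ when $i$ is large. Its conclusions therefore hold, for large $i$, for all orbits of $\alpha_i$ below any fixed action.

First choose $\alpha_i$ so that a shortest periodic orbit of $\alpha$ persists with the same action. Then $\alpha_i$ has a symmetric orbit of action at most $2\sys(M)$. Passing to the limit gives $\sys_\rho(M)\le2\sys(M)$.

Next let $\gamma$ be symmetric with $\A(\gamma)=a:=\sys_\rho(M)$. Let $U_i$ be invariant open neighborhoods shrinking to $\gamma$, disjoint from $P$ unless $P=\gamma$. Let $h_i$ be invariant cutoff functions supported in $U_i$ and equal to $1$ near $\gamma$. Choose $\epsilon_i>0$ so small that $\alpha_i'=(1-\epsilon_ih_i)\alpha$ converges to $\alpha$ in $C^\infty$. For $\alpha'_i$ the orbit $\gamma$ has action $(1-\epsilon_i)a$. Every symmetric orbit of $\alpha_i'$ of action less than $a$ meets $U_i$, since otherwise it would be an orbit of $\alpha$.

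Let $\alpha_i$ be a nondegenerate real perturbation of $\alpha_i'$ as above, with $L=\gamma\cup P\cup\rho(P)$. By the Arzel\`a--Ascoli theorem, we can take it so small that $\alpha_i\to\alpha$ and that every symmetric orbit of action at most $(1-\epsilon_i)a$ still meets $U_i$. In particular a shortest symmetric orbit $\gamma_i$ of $\alpha_i$ meets $U_i$ and has action less than $a$. A subsequence of $\gamma_i$ thus converges in $C^\infty$ to the simply covered orbit $\gamma$.

By Proposition \ref{prop:nondeg}, $\gamma_i$ is a Hopf orbit with $\nu_2\ge0$. Both properties pass to $\gamma$. Dynamical convexity gives $\nu_1,\bar\nu_1<0$, and $\bar\nu_3>\nu_2\ge0$. Item 1 now follows from \eqref{eq:indices}. By Lemmas \ref{lem:hopf} and \ref{lem:page}, $\gamma$ spans an invariant global disk-like surface of section $\DD$.

The form $d\lambda$ is symplectic on $\mathring\DD$ because $X$ is transverse to $\mathring\DD$. It is preserved by the flow and reversed by $\rho$, which gives item 3. Finally, by Stokes' theorem the area of any invariant global disk-like surface of section is the action of its boundary, and this boundary is a symmetric orbit. This completes item 2.
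\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In the unitary coordinates $w_{1,2}=(z_1\pm iz_2)/\sqrt2$ we have $\rho(w_1,w_2)=(\bar w_2,\bar w_1)$. Put $I_j=\pi|w_j|^2$ and $\theta_j=\arg(w_j)/2\pi$. For an even integer $p\ge2$ and $0<\epsilon<1$, let
$$H=(1-\epsilon)(I_1^p+I_2^p)^{1/p}+\epsilon(I_1+I_2),\qquad M=\{H=1\}.$$
As a function on $\C^2\setminus\{0\}$, $H$ is invariant, homogeneous of degree two, and has positive definite Hessian. So $M$ is real and strictly convex, and its Reeb flow is given by $\dot\theta_j=\p H/\p I_j$.

The circle $\Lambda$ lies in the invariant torus $\{I_1=I_2\}$. On this torus the two frequencies agree, and all orbits have action
$$a=\big((1-\epsilon)2^{1/p-1}+\epsilon\big)^{-1}.$$
The orbit $\{w_2=0\}$ has action $1$. Hence $\sys_\rho(M)/\sys(M)\ge a$, and $a\to2$ as $p\to\infty$ and $\epsilon\to0$.

Along an orbit in the torus, $e_1=\p_{I_1}-\p_{I_2}$ and $e_2=\frac12(\p_{\theta_1}-\p_{\theta_2})$ form a symplectic frame of $\xi$. This frame is invariant under the Hopf action, so it has winding number $2$. The linearized flow fixes $e_2$ and sends $e_1$ to $e_1+\kappa te_2$, where $\kappa=(\p_{I_1}-\p_{I_2})^2H>0$. In this frame the asymptotic operator is $-J_0\frac d{dt}-\operatorname{diag}(\kappa,0)$. Its eigenvalues of winding number $2$ belong to the constant eigenfunctions, and they are $-\kappa$ and $0$. By \eqref{eq:indices}, every symmetric orbit has $\mu_\CZ=4$, and its iterates have larger index.

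Suppose that real hypersurfaces $M_i\to M$ carry symmetric orbits of index $3$. On uniformly strictly convex hypersurfaces the linearized flow rotates at a rate bounded from below \cite[Section 3]{HWZ98}, so these orbits have bounded action. A subsequence converges to a cover of a symmetric orbit of $M$ with index at most $3$, which is impossible. Since the boundary of an invariant disk is symmetric, the theorem follows.
\end{proof}

\end{document}
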